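\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Arg}{\operatorname{Arg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Finite-size corrections on Klein bottles]{A short proof of the dimer and Ising finite-size corrections on Klein bottles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
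Cimasoni computed the universal constant term in the free energy of the dimer model on an arbitrary periodic bipartite graph in a large Klein bottle. We give a short proof of this theorem. The partition function is the largest real part plus the largest imaginary part of two Pfaffians, in absolute value. In the limit, these two complex numbers are either parallel or perpendicular, and a single sign decides which. The argument needs no induced representations, no deformation of amoebas and no normalization of the Kasteleyn orientation. The same method yields Cimasoni's exact formula in finite volume and his expansion for the Ising model.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Background on the dimer model}

Let~$\G$ be a finite graph with edge weights~$\nu_e\ge 0$. Its \emph{dimer partition function} is the sum, over all perfect matchings~$M$, of~$\nu(M)=\prod_{e\in M}\nu_e$. For large periodic graphs in a flat surface, the constant term in the expansion of its logarithm is expected to be universal~\cite{BCN}. On the torus, this term was found for the square lattice by Ferdinand~\cite{Fer}, using the Pfaffians of Kasteleyn~\cite{Kas}. It was found for general bipartite graphs by Kenyon, Sun and Wilson~\cite{KSW}, using the spectral curves of Kenyon, Okounkov and Sheffield~\cite{KOS}.

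On the Klein bottle, the square lattice was studied in~\cite{LW,IOH}, and the general case was solved by Cimasoni~\cite{Cim}. His proof, the only one we know of, combines the results of~\cite{KOS,KSW} with three substantial steps. First, a normalization of the Kasteleyn orientation is shown to pass to covers. Next, two induced representations of the fundamental group are decomposed by means of characters. Finally, the roots of two polynomials are located and counted by deforming the amoeba of the spectral curve; see~\cite[Sections~2.5 and~3]{Cim}. The purpose of this article is to give a proof without these steps.

\subsection{Results on the dimer model}

Let~$\G$ be a weighted graph in the Klein bottle~$\K$. For~$n$ odd, an array of~$m$ by~$n$ copies of~$\G$ forms a graph~$\G_{mn}$ in a larger Klein bottle, with partition function~$Z_{mn}$. We write~$R$ and~$P$ for the characteristic polynomials of~$\G$ and of its toric double cover, and~$S$ and~$Q$ for their bipartite versions; they are defined in Section~\ref{sec:char}. For a Laurent polynomial~$F$, set
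\[
F_{mn}(1,\xi)=\prod_{z^n=1}\prod_{w^m=\xi}F(z,w)\,,\qquad
I(F)=\iint_{S^1\times S^1}\log|F(z,w)|\,\frac{dz}{2\pi iz}\frac{dw}{2\pi iw}\,.
\]
The three theorems of this introduction are due to Cimasoni, and carry the same numbers in~\cite{Cim}. The first is an exact formula.

\begin{theorem}
\label{thm:Z}
The Kasteleyn orientation on~$\G$ can be chosen so that, for all~$m$ and all odd~$n$,
\[
Z_{mn}=\begin{cases}
|\sin(\alpha_n/2)|\,P_{mn}(1,1)^{1/4}+|\cos(\alpha'_n/2)|\,P_{mn}(1,-1)^{1/4}&\text{for~$m$ odd,}\\[2pt]
|\sin((\alpha_n-\alpha'_n)/2)|\,P_{mn}(1,1)^{1/4}+P_{mn}(1,-1)^{1/4}&\text{for~$m$ even,}
\end{cases}
\]
where~$\alpha_n=\Arg\prod_{z^n=1}R(z,1)$ and~$\alpha'_n=\Arg\prod_{z^n=1}R(-z,-1)$.
\end{theorem}

The second is the main theorem. All limits in this article are taken as~$m,n\to\infty$, with~$n$ odd and~$m/n$ in a compact subset of~$(0,\infty)$, and~$X\sim Y$ means~$X/Y\to 1$. We use the Jacobi theta functions~$\vartheta_{00},\vartheta_{01}$ and the Dedekind function~$\eta$, see Section~\ref{sub:moduli}.

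\begin{theorem}
\label{thm:bip}
If~$\G$ is bipartite, then
\[
\log Z_{mn}=mn\frac{\mathbf{f}_0}{2}+\log\mathsf{FSC}+o(1)\,,
\]
where~$\mathbf{f}_0=I(Q)$, and~$\mathsf{FSC}$ depends as follows on the zeros of~$Q$ in~$S^1\times S^1$.
\begin{enumerate}[(1)]
\item If there are none, then~$\mathsf{FSC}=1$.
\item If they are~$(-1,w_0)\neq(-1,\overline{w}_0)$, with~$w_0=e^{2\pi i\psi}$, then
\[
\mathsf{FSC}=\frac{\vartheta_{00}(m\psi|\tau)+\vartheta_{01}(m\psi|\tau)}{\eta(\tau)}\,,\qquad
\tau=i\,\frac{m}{n}\left|\frac{\partial_zQ(-1,w_0)}{\partial_wQ(-1,w_0)}\right|.
\]
\item If the only one is a real node~$(-1,w_0)$, then
\[
\mathsf{FSC}=\frac{\vartheta_{00}(\tau)+\vartheta_{01}(\tau)}{\eta(\tau)}\,,\qquad
\tau=i\,\frac{m}{n}\left|\frac{\partial^2_zQ(-1,w_0)}{\partial^2_wQ(-1,w_0)}\right|^{1/2}.
\]
\end{enumerate}
\end{theorem}

Our proof does not use Theorem~\ref{thm:Z}. It starts from the Pfaffian formula written as
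\begin{equation}
\label{equ:max}
Z_{mn}=\max_{\xi=\pm1}|\Re D_\xi|+\max_{\xi=\pm1}|\Im D_\xi|\,,
\end{equation}
where~$D_1,D_{-1}$ are the two Pfaffians of~$\G_{mn}$. In this form it holds for every Kasteleyn orientation, so there is no normalization to follow through covers. Each~$D_\xi$ turns out to be asymptotically real or imaginary. Hence~$Z_{mn}$ is asymptotic to the maximum of the two moduli if the Pfaffians are parallel, and to their sum if they are perpendicular. Only the relative phase matters, and in cases~(1) and~(2) it is given by the sign of
\[
Q(-1,1)\,Q(-1,-1)\,.
\]
As~$Q(-1,w)$ is real on the unit circle, this sign is positive in case~(1) and negative in case~(2). Case~(3) needs one more ingredient, the inequality~$|D_\xi|\le Z_{mn}$.

Two earlier results on dimers are used, both of which are also used in~\cite{Cim}. One is the sign rule for Pfaffians on surfaces~\cite{Tes,Cim09}. The other is the Harnack property~\cite{KOS}, which only serves to describe the zeros of~$Q$ on the unit torus.

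Several ingredients have precedents. The relation between~$|D_\xi|$ and the double cover goes back to Cimasoni and Pham~\cite{CP}. The asymptotics of the moduli is essentially a special case of~\cite[Theorem~1]{KSW}; we give a direct proof along the classical lines of~\cite{Fer}. We factorise~$D_\xi$ by pairing opposite Fourier modes, as Lu and Wu~\cite{LW} did for the square lattice. That only the unpaired modes carry a phase, which is quantized in the limit, is shown in~\cite{Cim}, and appears for a lattice Majorana fermion in~\cite{AFOY}. Our contribution is the reduction to a relative phase through~\eqref{equ:max}, and the way this phase is determined.

\subsection{Result on the Ising model}

Let~$G\subset\K$ be a graph whose faces are discs, with couplings~$J_e>0$. Its Ising partition function is~$Z^J_\beta(G)=\sum_{\sigma\in\{\pm1\}^{V(G)}}\exp(\beta\sum_{e=uv}J_e\sigma_u\sigma_v)$. Let~$\beta_c$ be the critical inverse temperature of the lift of~$G$ to the plane. The \emph{Fisher graph}~$G^F$ is obtained by replacing each vertex of degree~$k$ with a~$k$-cycle having a triangle on each side, and attaching the original edges to the tips of the triangles. These edges get the weights~$x_e=\tanh(\beta J_e)$, and all others the weight~$1$. Classically~\cite{Fis},~\cite[Section~3.1]{CCK},
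\begin{equation}
\label{equ:Fisher}
Z^J_\beta(G)=Z(G^F)\prod_{e\in E(G)}\cosh(\beta J_e)\,.
\end{equation}

\begin{theorem}
\label{thm:Ising}
Let~$P$ be the toric characteristic polynomial associated with~$G^F$. Then
\[
\log Z^J_\beta(G_{mn})=mn\frac{\mathbf{f}_0}{2}+\log\mathsf{FSC}+o(1)\,,\qquad
\mathbf{f}_0=2\sum_{e\in E(G)}\log\cosh(\beta J_e)+\frac{I(P)}{2}\,,
\]
with~$\mathsf{FSC}=1$ for~$\beta<\beta_c$ and~$\mathsf{FSC}=2$ for~$\beta>\beta_c$. For~$\beta=\beta_c$, the polynomial~$P$ has a single zero~$(-1,w_0)$ in the unit torus, and
\[
\mathsf{FSC}=\left(\frac{\vartheta_{00}(\tau)}{\eta(\tau)}\right)^{1/2}+\left(\frac{\vartheta_{01}(\tau)}{2\eta(\tau)}\right)^{1/2},\qquad
\tau=i\,\frac{m}{n}\left|\frac{\partial^2_zP(-1,w_0)}{\partial^2_wP(-1,w_0)}\right|^{1/2}.
\]
\end{theorem}

The sign~$w_0=\pm1$ is a matter of convention (Remark~\ref{rem:conv}); it is~$+1$ in~\cite{Cim}.

\subsection*{Organisation of the article}

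Section~\ref{sec:char} introduces the polynomials and establishes~\eqref{equ:max}. In Section~\ref{sec:enlarge}, we factorise the Pfaffians and prove Theorem~\ref{thm:Z}. Theorems~\ref{thm:bip} and~\ref{thm:Ising} are proved in Section~\ref{sec:as}.

\section{Characteristic polynomials and Pfaffians}
\label{sec:char}

We work with a single operator in the plane, defined in Section~\ref{sub:gen}. Its restrictions give the characteristic polynomials (Section~\ref{sub:pol}) and the Pfaffians of all the graphs~$\G_{mn}$ (Section~\ref{sub:Pf}). Section~\ref{sub:zeros} describes the zeros on the unit torus.

\subsection{The general setup}
\label{sub:gen}

Write~$\K=\R^2/\Pi$, where the group~$\Pi$ is generated by
\[
a(x,y)=(x+1,-y)\quad\text{and}\quad b(x,y)=(x,y+1)\,,\qquad\text{so that}\quad ab=b^{-1}a\,.
\]
As in~\cite{Cim}, the graph~$\G\subset\K$ has an even number of vertices and its faces are discs. Let~$\GG$ be its lift to the plane. Then~$\G_{mn}=\GG/\langle a^n,b^m\rangle$, and the toric double cover is~$\GG/\langle a^2,b\rangle$.

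Fix a function~$s\colon V(\GG)\to\{\pm1\}$ with~$s\circ a=-s$ and~$s\circ b=s$. Set~$\omega(e)=0$ if~$s$ takes the same value at both ends of the edge~$e$, and~$\omega(e)=1$ otherwise. A~$\Pi$-invariant orientation~$K$ of the edges of~$\GG$ is a \emph{Kasteleyn orientation} if, once the edges with~$s=-1$ at both ends are reversed, every face has an odd number of clockwise edges. Such orientations exist~\cite[Theorem~4.3]{Cim09}, and we fix any one of them. The condition is stated in the plane, so~$K$ is also a Kasteleyn orientation for each~$\G_{mn}$.

The \emph{Kasteleyn operator} acts on functions~$f\colon V(\GG)\to\C$ by
\[
(Af)(v)=\sum_{e=vv'}\pm\, i^{\omega(e)}\nu_e\,f(v')\,,
\]
where the sign is~$+$ if and only if~$K$ directs~$e$ from~$v$ to~$v'$. It commutes with the action of~$\Pi$. Since~$\overline{A}=sAs$, it also commutes with the antilinear map~$f\mapsto s\overline{f}$.

If~$\G$ is bipartite, we assume that it has as many black as white vertices, since otherwise~$Z_{mn}=0$. Each vertex of~$\G$ has a lift with~$s=1$. Pairing such lifts, we get a~$\Pi$-equivariant bijection~$\phi$ from the white to the black vertices of~$\GG$ which preserves~$s$. The operator~$Bf=(Af)\circ\phi$ acts on functions on white vertices, and has the same two commutation properties as~$A$.

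\subsection{The characteristic polynomials}
\label{sub:pol}

For~$z\in\C^*$, consider the finite-dimensional spaces
\begin{align*}
H(z,w)&=\{f\,:\,f\circ a=zf,\ f\circ b=wf\}&&(w=\pm1)\,,\\
\widetilde H(z,w)&=\{f\,:\,f\circ a^2=zf,\ f\circ b=wf\}&&(w\in\C^*)\,.
\end{align*}
Let~$R(z,w)$ and~$P(z,w)$ be the determinants of~$A$ on~$H(z,w)$ and on~$\widetilde H(z,w)$. In the bipartite case, let~$S(z,w)$ and~$Q(z,w)$ be the determinants of~$B$ on the corresponding spaces of functions on white vertices. We abbreviate~$R_w=R(\cdot,w)$ and~$S_w=S(\cdot,w)$. As~$A$ is skew-symmetric, we have~$R_w(z)=R_w(z^{-1})$ and~$P(z,w)=P(z^{-1},w^{-1})$.

\begin{remark}
\label{rem:conv}
Multiplying by~$-i$ the rows and columns with~$s=-1$ turns~$A$ into an ordinary real Kasteleyn matrix. So~$P$ is the usual polynomial of the double cover, and so is~$Q$ up to a signed monomial, which has no effect on Theorem~\ref{thm:bip}. The setting of~\cite{Cim} corresponds to~$s=\sgn\sin(2\pi y)$, and the polynomial called~$R(z,w)$ there is our~$R(zw,w)$.

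Conjugating~$A$ by a sign function~$s'$ with~$s'\circ a=s'$ and~$s'\circ b=-s'$ amounts to choosing another Kasteleyn orientation, and replaces~$w$ by~$-w$. We call this \emph{twisting}~$K$. Condition~(ii) of~\cite[Section~2.1]{Cim} serves to choose between~$K$ and its twist. We make no such choice, except in Theorem~\ref{thm:Z}.
\end{remark}

\begin{lemma}
\label{lemma:sym}
The pair~$(R,P)$ has the following properties, and so does the pair~$(S,Q)$.
\begin{enumerate}[(i)]
\item $R_w(-\overline{z})=\overline{R_w(z)}$ and~$P(z^2,w)=R_w(z)R_w(-z)$ for~$w=\pm1$.
\item $P$ has real coefficients and~$P(z,w)=P(z,w^{-1})$. In particular,~$P$ is real on~$\R^*\times S^1$.
\item $P(t,w)\ge0$ for~$t>0$ and~$w\in S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map~$f\mapsto s\overline f$ sends~$H(z,w)$ to~$H(-\overline z,w)$ and~$\widetilde H(z,w)$ to~$\widetilde H(\overline z,\overline w)$. The map~$f\mapsto f\circ a$ sends~$\widetilde H(z,w)$ to~$\widetilde H(z,w^{-1})$, and splits~$\widetilde H(z^2,\pm1)$ into~$H(z,\pm1)\oplus H(-z,\pm1)$. This gives~(i) and~(ii).

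Point~(iii) is Kramers' degeneracy argument. The antilinear map~$f\mapsto s\,\overline{f\circ a}$ preserves~$\widetilde H(t,w)$, commutes with~$A$, and has square~$-t<0$. Hence the non-real eigenvalues of~$A$ on this space come in conjugate pairs, and the real ones have even algebraic multiplicity. The same arguments apply to~$B$.
\end{proof}

\subsection{The Pfaffian formula}
\label{sub:Pf}

For~$n$ odd and~$\xi=\pm1$, let
\[
H_\xi=\{f\,:\,f\circ a^n=f,\ f\circ b^m=\xi f\}\,.
\]
Take as coordinates the values of~$f$ at one lift of each vertex of~$\G_{mn}$. Then~$A$ acts on~$H_\xi$ by a skew-symmetric matrix, whose Pfaffian we denote by~$D_\xi$. In the bipartite case,~$D_\xi$ is the determinant of~$B$ on the corresponding space, up to a sign independent of the weights.

We have~$D_\xi=\sum_M\pm\, i^{\omega(M)}\nu(M)$, where~$M$ runs over the perfect matchings of~$\G_{mn}$ and~$\omega(M)=\sum_{e\in M}\omega(e)$. Write~$Z_{mn}=Z^0+Z^1$ according to the parity of~$\omega(M)$. Then
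\begin{equation}
\label{equ:triv}
|\Re D_\xi|\le Z^0\,,\qquad|\Im D_\xi|\le Z^1\,,\qquad|D_\xi|\le Z_{mn}\,.
\end{equation}

The signs obey the following rule, valid for any Kasteleyn orientation~\cite[Sections~5 and~6]{Cim09}; see also~\cite{Tes}. Fix a perfect matching~$M_0$. There is a~$\Z/4\Z$-valued function~$q$ on the mod~$2$ first homology of the surface, with~$q(x+y)=q(x)+q(y)+2\,x\cdot y$, such that the coefficient of~$\nu(M)$ in~$D_1$ is~$i^{q([M+M_0])}$ times that of~$\nu(M_0)$.

\begin{proposition}
\label{prop:Pf}
There is a sign~$\delta=\delta_{mn}$ such that~$\Re D_\delta=\pm Z^0$ and~$\Im D_{-\delta}=\pm Z^1$, all three signs being independent of the weights. In particular,~\eqref{equ:max} holds.
\end{proposition}

\begin{proof}
We may assume that~$M_0$ exists. Let~$\kappa$ be the class of~$b^m$. A cycle of class~$x$ has~$\omega\equiv\kappa\cdot x$ modulo~$2$, and this vanishes only for~$x\in\{0,\kappa\}$. So the matchings with a given parity of~$\omega(M)$ lie in two classes~$x$ and~$x+\kappa$. By the sign rule, their coefficients in~$D_\xi$ differ by the factor~$\xi\, i^{q(\kappa)}(-1)^{\kappa\cdot x}$. This factor is~$\pm1$, since~$2q(\kappa)=q(0)=0$. It changes sign with~$\xi$, and also with the parity. Hence it equals~$1$ for even matchings when~$\xi$ takes some value~$\delta$, and for odd matchings when~$\xi=-\delta$. Together with~\eqref{equ:triv}, this gives~\eqref{equ:max}.
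\end{proof}

\subsection{Zeros on the unit torus}
\label{sub:zeros}

Call~$(z_0,w_0)$ a \emph{definite node} of~$F$ if the Taylor series of~$F(z_0e^{ix},w_0e^{iy})$ starts with a real definite quadratic form in~$(x,y)$. We quote the following result from~\cite[Theorem~5.1]{KOS} and~\cite{Mik,MR}; see also~\cite[Sections~1.2 and~1.3]{KSW}.

\begin{theorem}
\label{thm:Harnack}
If the Newton polygon of~$Q$ has positive area, then~$\{Q=0\}$ is a Harnack curve. If a Harnack curve~$\{F=0\}$ meets the unit torus, it does so either in two conjugate non-real points, where~$z\partial_zF$ and~$w\partial_wF$ are linearly independent over~$\R$, or in one real point, which is smooth or a definite node.
\end{theorem}

If the Newton polygon has zero area, then the zero set of~$Q$ in the unit torus is empty or infinite. Therefore, both partial derivatives of~$Q$ are non-zero in case~(2) of Theorem~\ref{thm:bip}, and the node is definite in case~(3).

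\begin{corollary}
\label{cor:-1}
Let~$F$ be~$P$ or~$Q$. If~$\{F=0\}$ is a Harnack curve, then its points in the unit torus have~$z=-1$.
\end{corollary}

\begin{proof}
At a non-real such point we have~$w\ne\pm1$, since~$\partial_wF(z,\pm1)=0$ by symmetry. Then~$(z,\overline w)$ is a second zero, so it equals~$(\overline z,\overline w)$. Thus~$z=\pm1$ in all cases. By Lemma~\ref{lemma:sym}~(iii), a zero~$(1,w)$ would be a minimum of~$F(e^x,we^{iy})$ for real~$x,y$, hence a singular point. The coefficients of~$x^2$ and~$y^2$ in~$F(e^{ix},we^{iy})$ would then be~$\le0$ and~$\ge0$ respectively, which is impossible at a definite node.
\end{proof}

For a Newton polygon of positive area, Theorem~\ref{thm:bip} thus covers every situation except that of a smooth real zero, which is not treated in~\cite{Cim} either.

\section{Enlarging the fundamental domain}
\label{sec:enlarge}

In Section~\ref{sub:factor}, we express~$D_\xi$ through the characteristic polynomials. Section~\ref{sub:exact} contains the proof of Theorem~\ref{thm:Z}, and is not needed for Theorems~\ref{thm:bip} and~\ref{thm:Ising}.

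\subsection{Factorising the Pfaffians}
\label{sub:factor}

The \emph{phase} of~$\zeta\in\C^*$ is~$\zeta/|\zeta|$, and we give~$0$ the phase~$1$. For a Laurent polynomial~$f$, let~$\sigma_n(f)$ be the phase of~$\prod_{z^n=1}f(z)$. The next statement is a form of~\cite[Theorem~3.3]{Cim}.

\begin{proposition}
\label{prop:factor}
For~$n$ odd and~$\xi=\pm1$, we have~$P_{mn}(1,\xi)\ge0$ and
\[
D_\xi^2=P_{mn}(1,\xi)^{1/2}\prod_{w=\pm1,\ w^m=\xi}\sigma_n(R_w)\,.
\]
In the bipartite case,~$Q_{mn}(1,\xi)\ge0$ and
\[
D_\xi=\pm\, Q_{mn}(1,\xi)^{1/2}\prod_{w=\pm1,\ w^m=\xi}\sigma_n(S_w)\,.
\]
\end{proposition}

\begin{proof}
The space~$\{f:f\circ a^{2n}=f,\ f\circ b^m=\xi f\}$ is the direct sum, over~$w^m=\xi$, of the spaces~$U_w=\bigoplus_{z^n=1}\widetilde H(z,w)$. The involution~$f\mapsto f\circ a^n$ exchanges~$U_w$ and~$U_{\overline w}$, and its fixed space is~$H_\xi$. For~$\Im w>0$, the map~$f\mapsto f+f\circ a^n$ identifies~$U_w$ with the fixed part of~$U_w\oplus U_{\overline w}$. For~$w=\pm1$, the fixed part of~$U_w$ is~$\bigoplus_{z^n=1}H(z,w)$. All these maps commute with~$A$, so
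\[
D_\xi^2=\prod_{\substack{w^m=\xi\\ w=\pm1}}\ \prod_{z^n=1}R_w(z)\ \cdot\prod_{\substack{w^m=\xi\\ \Im w>0}}\ \prod_{z^n=1}P(z,w)\,.
\]
By Lemma~\ref{lemma:sym}, the product~$\prod_{z^n=1}P(z,w)=P(1,w)\prod_{z^n=1,\,\Im z>0}|P(z,w)|^2$ is non-negative and invariant under~$w\mapsto\overline w$. For~$w=\pm1$, it equals~$\prod_{z^n=1}P(z^2,w)=|\prod_{z^n=1}R_w(z)|^2$. The first claim follows. For the second, replace~$A$ by~$B$.
\end{proof}

\begin{example}
For the~$2\times1$ square lattice with weights~$x,y$, we have~$S_w=x(1+z^2)+iy(1+w)z$ and~$Q=x^2(1+z)^2+y^2z(2+w+w^{-1})$. With~$m=2$ and~$n=1$, this gives~$D_1=\pm(4x^2+4ixy)$ and~$D_{-1}=\pm(4x^2+2y^2)$. By~\eqref{equ:max}, we get~$Z_{21}=4x^2+2y^2+4xy$, as in~\cite[Section~3.2]{Cim}.
\end{example}

\subsection{Proof of Theorem~\ref{thm:Z}}
\label{sub:exact}

We have~$\sigma_n(R_1)=e^{i\alpha_n}$ and~$\sigma_n(R_{-1})=e^{-i\alpha'_n}$. By Propositions~\ref{prop:Pf} and~\ref{prop:factor}, it suffices to show that, possibly after twisting~$K$, one can take~$\delta_{mn}=-1$ for all~$m$ and~$n$. Since~$\delta_{mn}$ does not depend on the weights, we shall compute it on a convenient subgraph.

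Two standard moves preserve all the numbers~$Z_{mn}$ and~$\pm D_\xi$. The first adds an edge of weight zero across a face, oriented so that~$K$ remains a Kasteleyn orientation. The second inserts two vertices~$u,u'$ in an edge~$vv'$, with~$s(u)=s(u')=s(v)$. Here the edges~$v\to u\to u'$ get weight~$1$, while~$u'v'$ inherits the weight and orientation of~$vv'$.

Draw in~$\K$ a simple closed curve~$C$ homotopic to~$b$, and arcs joining the vertices of~$\G$ in pairs, all disjoint and transverse to~$\G$. At each crossing, insert two vertices in the crossed edge, and let the curve or arc run along the edge between them. Add the remaining pieces of the curve and arcs as edges of weight zero. Each arc is now a path with an even number of vertices. We may therefore assume that~$\G$ has a spanning subgraph consisting of the even cycle~$C$ and of isolated edges.

Put weight~$1$ on this subgraph and~$0$ elsewhere. As~$\omega(C)$ is even, its two perfect matchings have the same parity~$j$ of~$\omega$. Those of its lift to~$\G_{mn}$ then have the parity of~$mj$. On a lift of~$C$ to the plane, the equation~$Af=0$ is a two-step recursion, with a non-zero solution such that~$f\circ b=\rho f$. Here~$\rho$ is the alternating product of the entries of~$A$ around~$C$, so~$\rho=\pm1$. Thus~$D_\xi=0$ for~$\xi=\rho^m$, while~$Z_{mn}>0$. Proposition~\ref{prop:Pf} now forces~$(-1)^{mj}\delta_{mn}=-\rho^m$. Twisting~$K$ changes the sign of~$\rho$, so we can arrange that~$\rho=(-1)^j$, and then~$\delta_{mn}=-1$.\qed

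\section{Asymptotics of the dimer and Ising models}
\label{sec:as}

We estimate the moduli of the Pfaffians in Section~\ref{sub:moduli} and their phases in Section~\ref{sub:phases}. The results are applied to bipartite dimers in Section~\ref{sub:bip}, and to the Ising model in Section~\ref{sub:Ising}.

\subsection{The moduli}
\label{sub:moduli}

For~$\tau\in i\R_{>0}$, set~$p=e^{i\pi\tau}$ and~$\eta(\tau)=p^{1/12}\prod_{k\ge1}(1-p^{2k})$. Let
\[
\vartheta_{00}(\psi|\tau)=\sum_{k\in\Z}p^{k^2}e^{2\pi ik\psi}\,,\qquad\vartheta_{01}(\psi|\tau)=\vartheta_{00}(\psi+\tfrac12|\tau)\,,
\]
where~$\psi$ is omitted when it is zero. Write~$\Theta_{-1}=\vartheta_{00}/\eta$ and~$\Theta_1=\vartheta_{01}/\eta$. For real~$\psi$, Jacobi's triple product identity reads
\begin{equation}
\label{equ:Jacobi}
\Theta_\xi(\psi|\tau)=p^{-1/12}\prod_{k\ge1}\big|1-\xi e^{2\pi i\psi}p^{2k-1}\big|^2\,.
\end{equation}

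\begin{lemma}
\label{lemma:mod}
Let~$F(z,w)=F(z,w^{-1})$ be a Laurent polynomial with finitely many zeros in the unit torus, all with~$z=-1$. Suppose that for small~$\theta$, the roots of~$F(-e^{i\theta},\cdot)$ near~$S^1$, listed with multiplicity, are analytic functions~$\lambda_1^{\pm1},\dots,\lambda_\ell^{\pm1}$ of~$\theta$, with
\[
\lambda_j(\theta)=\exp\big(2\pi i\psi_j-c_j\theta+O(\theta^2)\big)\,,\qquad\psi_j\in\R,\quad c_j>0\,.
\]
Then, for~$\xi=\pm1$ and~$\tau_j=ic_jm/n$, we have
\[
|F_{mn}(1,\xi)|\sim e^{mnI(F)}\prod_{j=1}^\ell\Theta_\xi(m\psi_j|\tau_j)^2\,.
\]
\end{lemma}

\begin{proof}
As~$n$ is odd, the~$n$-th roots of unity are the numbers~$z=-e^{i\theta}$ with~$\theta$ an odd multiple of~$\pi/n$. Let~$L(\theta)$ be the mean of~$\log|F(z,\cdot)|$ over~$S^1$. Factoring~$F(z,\cdot)$ and using Jensen's formula, we get
\[
\prod_{w^m=\xi}|F(z,w)|=e^{mL(\theta)}\prod_\mu|1-\xi\mu^m|^2\,,
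\]
where~$\mu$ runs over the roots of~$F(z,\cdot)$ with~$0<|\mu|<1$. We multiply over the~$n$ values of~$\theta$ and treat the two factors in turn. Set~$p_j=e^{i\pi\tau_j}$.

The periodic function~$L$ is analytic away from~$\theta=0$. Near~$0$, it differs from~$\sum_j\big|\log|\lambda_j(\theta)|\big|$ by an analytic function. So it is smooth on~$[0,2\pi]$, with~$L'(0)-L'(2\pi)=2\sum_jc_j$. The midpoint Euler--Maclaurin formula gives
\[
\sum_\theta L(\theta)=nI(F)+\frac{\pi}{6n}\sum_jc_j+O(n^{-2})\,,\qquad\text{so}\qquad\prod_\theta e^{mL(\theta)}\sim e^{mnI(F)}\prod_jp_j^{-1/6}\,.
\]

Fix a small~$\theta_0>0$. Apart from those given by the~$\lambda_j^{\pm1}$ for~$|\theta|<\theta_0$, the roots~$\mu$ lie in a fixed disc of radius~$r<1$, and contribute~$1+O(nr^m)$ in total. For~$\theta=\pm(2k-1)\pi/n$ with~$k\ge1$ and~$|\theta|<\theta_0$, the root~$\mu=\lambda_j(\theta)^{\pm1}$ satisfies
\[
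\mu^m=e^{\pm2\pi im\psi_j}\,p_j^{2k-1}\,e^{O(k^2/n)}\qquad\text{and}\qquad|\mu^m|\le p_j^{(2k-1)/2}\,.
\]
Since~$p_j$ stays in a compact subset of~$(0,1)$, dominated convergence and~\eqref{equ:Jacobi} show that these roots contribute~$(1+o(1))\,p_j^{1/6}\,\Theta_\xi(m\psi_j|\tau_j)^2$. The powers of~$p_j$ cancel.
\end{proof}

Let~$F$ be~$P$ or~$Q$. The lemma applies with~$\ell=0$ if~$F$ has no zeros in the unit torus. It applies with~$\ell=1$ in the next two situations.
\begin{itemize}
\item The zeros are~$(-1,w_0)\ne(-1,\overline w_0)$, and both partial derivatives are non-zero there. The implicit function theorem gives a root~$\lambda=w_0\exp(-c\theta+O(\theta^2))$, with~$c=\partial_zF/(iw_0\partial_wF)$. This number is real, because~$F$ is real on~$\R^*\times S^1$. If~$c<0$, we replace~$\lambda$ by~$\lambda^{-1}$, which is harmless as~$\Theta_\xi$ is even in~$\psi$.
\item The only zero is a definite node~$(-1,w_0)$ with~$w_0=\pm1$. The mixed derivative vanishes there by symmetry. So the two analytic branches of the node are~$w_0\exp(\mp c\theta+O(\theta^2))$, with~$c=(\partial_z^2F/\partial_w^2F)^{1/2}>0$, and they are exchanged by~$w\mapsto w^{-1}$.
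\end{itemize}
The resulting values of~$\tau$ are those of Theorems~\ref{thm:bip} and~\ref{thm:Ising}.

\subsection{The phases}
\label{sub:phases}

Call a sequence of complex numbers \emph{nearly real} if their phases are within~$o(1)$ of~$\{\pm1\}$, and \emph{nearly imaginary} if they are within~$o(1)$ of~$\{\pm i\}$. We may treat the two parities of~$m$ separately. If each of~$D_1$ and~$D_{-1}$ is nearly real or nearly imaginary, then~\eqref{equ:max} gives
\begin{equation}
\label{equ:dich}
Z_{mn}\sim\begin{cases}
\max(|D_1|,|D_{-1}|)&\text{if~$D_1D_{-1}$ is nearly real,}\\
|D_1|+|D_{-1}|&\text{if~$D_1D_{-1}$ is nearly imaginary.}
\end{cases}
\end{equation}
The following lemma takes the place of the root count of~\cite[Section~4.2]{Cim}.

\begin{lemma}
\label{lemma:phase}
Let~$f$ be a Laurent polynomial with~$f(-\overline z)=\overline{f(z)}$ and no zeros on~$S^1$, and let~$k$ be its winding number along~$S^1$. Then
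\[
\sigma_n(f)=\big(i^{-k}\sgn f(i)\big)^n+o(1)\qquad\text{and}\qquad(-1)^k=\sgn\big(f(i)f(-i)\big)\,.
\]
In particular,~$\sigma_n(f)$ is nearly real if~$f(i)f(-i)>0$, and nearly imaginary if~$f(i)f(-i)<0$.
\end{lemma}

\begin{proof}
Write~$f(z)=z^ke^{g(z)}$ with~$g$ holomorphic near~$S^1$, and let~$g_0$ be the mean of~$g$ on~$S^1$. The symmetry of~$f$ gives~$\exp\big(g(-\overline z)-\overline{g(z)}\big)=(-1)^k$, so~$\Im g(z)+\Im g(-\overline z)$ is constant on~$S^1$. Comparing its mean with its values at~$\pm i$, we find~$\Im g_0=\Im g(\pm i)$. As~$f(\pm i)$ is real, this means that
\[
e^{i\Im g_0}=i^{-k}\sgn f(i)=(-i)^{-k}\sgn f(-i)\,.
\]
Finally,~$\prod_{z^n=1}z=1$ for odd~$n$, and~$\sum_{z^n=1}g(z)=ng_0+o(1)$ because the Laurent coefficients of~$g$ decay exponentially.
\end{proof}

To deal with zeros at~$\pm i$, note that~$1+z^2$ has the symmetry required in the lemma, and that~$\prod_{z^n=1}(1+z^2)=2$ for odd~$n$. Hence
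\begin{equation}
\label{equ:remove}
\sigma_n\big((1+z^2)f\big)=\sigma_n(f)\,.
\end{equation}

\subsection{Dimer asymptotics in the bipartite case}
\label{sub:bip}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
By Proposition~\ref{prop:factor} and Lemma~\ref{lemma:mod}, we have~$|D_\xi|\sim e^{mn\mathbf{f}_0/2}$ in case~(1), and
\[
|D_\xi|\sim e^{mn\mathbf{f}_0/2}\,\Theta_\xi(m\psi|\tau)
\]
in cases~(2) and~(3), where~$w_0=e^{2\pi i\psi}$. In case~(3),~$m\psi$ lies in~$\frac12\Z$, and replacing it by~$0$ at most exchanges~$\Theta_1$ and~$\Theta_{-1}$.

In Proposition~\ref{prop:factor}, each of~$\sigma_n(S_1)$ and~$\sigma_n(S_{-1})$ occurs in exactly one of the two Pfaffians, whatever the parity of~$m$. By~\eqref{equ:dich}, it remains to show that each of these two phases is nearly real or nearly imaginary, and that they are of the same type in case~(1) and of different types in cases~(2) and~(3). Recall that~$Q(z^2,w)=S_w(z)S_w(-z)$. So if~$Q(\cdot,w)$ has no zeros on~$S^1$, Lemma~\ref{lemma:phase} shows that the type of~$\sigma_n(S_w)$ is given by the sign of~$Q(-1,w)$.

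\smallskip
\emph{Case~(1).} The real function~$y\mapsto Q(-1,e^{iy})$ has no zeros. So~$Q(-1,1)$ and~$Q(-1,-1)$ have the same sign.

\smallskip
\emph{Case~(2).} This function has exactly one zero in~$[0,\pi]$, which is interior and simple. So~$Q(-1,1)$ and~$Q(-1,-1)$ have opposite signs.

\smallskip
\emph{Case~(3).} On~$S^1\setminus\{w_0\}$, the function~$Q(-1,\cdot)$ has a constant sign~$\varepsilon$. As the node is definite,~$Q(-e^{ix},w_0)=\varepsilon\gamma x^2+O(x^3)$ with~$\gamma>0$. Taking~$x$ imaginary, we obtain
\begin{equation}
\label{equ:opp}
\sgn Q(-t^2,w_0)=-\varepsilon\,,\qquad\sgn Q(-t^2,-w_0)=\varepsilon\qquad\text{for real~$t\ne1$ close to~$1$.}
\end{equation}
Moreover,~$S_{w_0}$ has exactly two roots on~$S^1$, counted with multiplicity, and they belong to~$\{\pm i\}$. We claim that~$i$ is a root of odd multiplicity. Granting this, we have~$S_{w_0}=(1+z^2)f$, where~$f$ has no zeros on~$S^1$. Since~$Q(-t^2,w_0)=(1-t^2)^2f(it)f(-it)$, the sign of~$f(i)f(-i)$ is~$-\varepsilon$. By~\eqref{equ:remove} and Lemma~\ref{lemma:phase}, the phases~$\sigma_n(S_{w_0})$ and~$\sigma_n(S_{-w_0})$ are then of different types.

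To prove the claim, we use a magnetic field as in~\cite{KOS}. Choose~$h\colon V(\GG)\to\Z$ with~$h\circ a=h+1$,~$h\circ b=h$ and~$h\circ\phi=h$. For~$t>0$, multiply the weight of each edge~$vv'$, with~$v$ black and~$v'$ white, by~$t^{h(v')-h(v)}$. This replaces~$B$ by~$t^{-h}Bt^h$, and~$S_w(z)$ by~$S_w(tz)$. Up to signs independent of~$t$, the Pfaffians of~$\G_{1n}$ become
\[
D_w(t)=\prod_{z^n=1}S_w(tz)\,,\qquad w=\pm1\,.
\]
Fix~$t_-<1<t_+$ close to~$1$, and let~$t\in\{t_-,t_+\}$. By~\eqref{equ:opp} and Lemma~\ref{lemma:phase}, as~$n\to\infty$, one of~$D_{\pm1}(t)$ is nearly real and the other is nearly imaginary. By~\eqref{equ:triv} and Proposition~\ref{prop:Pf}, with~$\delta=\delta_{1n}$,
\[
\max\big(|D_1(t)|,|D_{-1}(t)|\big)\le|\Re D_\delta(t)|+|\Im D_{-\delta}(t)|\,.
\]
So for large~$n$, the nearly real one is~$D_\delta(t)$: otherwise the right-hand side would be negligible compared with the left. Now the signs of~$\Re D_\delta(t)$ and~$\Im D_{-\delta}(t)$ do not depend on~$t$. Therefore the phase of~$D_w(t_+)/D_w(t_-)$ tends to~$1$, for both values of~$w$.

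On the other hand, the winding number of~$S_{w_0}(tz)$ increases by~$2$ from~$t_-$ to~$t_+$, which changes the sign of the factor~$i^{-kn}$ in Lemma~\ref{lemma:phase}. So~$S_{w_0}(it_-)$ and~$S_{w_0}(it_+)$ must have opposite signs. This proves the claim, and the theorem.
\end{proof}

\begin{example}
For the hexagonal lattice of~\cite{Cim}, we have~$Q=\nu_1^2+\nu_3^2+\nu_1\nu_3(w+w^{-1})+\nu_2^2z$ up to a monomial. The product
\[
Q(-1,1)\,Q(-1,-1)=\big((\nu_1+\nu_3)^2-\nu_2^2\big)\big((\nu_1-\nu_3)^2-\nu_2^2\big)
\]
is negative precisely when the three weights satisfy the strict triangle inequalities.
\end{example}

\subsection{Asymptotics of the Ising partition function}
\label{sub:Ising}

Let now~$\G=G^F$. We need some known facts about the toric double cover~$\widetilde G$ of~$G$. Up to a positive constant and the signs of the variables,~$P$ is the Kac--Ward determinant of~$\widetilde G$; see~\cite[Section~4.3]{Cim10} and~\cite[Section~3.1]{CCK}. Let~$d(\beta)=\sum_\gamma\pm\prod_{e\in\gamma}x_e$, where~$\gamma$ runs over the even subgraphs of~$\widetilde G$, and the sign is~$+$ if and only if~$\gamma$ is null-homologous modulo~$2$. Cimasoni and Duminil-Copin~\cite[Theorem~1.1, Proposition~2.1, Section~3 and Lemma~4.2]{CDC} proved the following.
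\begin{itemize}
\item The function~$d$ is positive for~$\beta<\beta_c$, zero at~$\beta_c$, and negative for~$\beta>\beta_c$.
\item There is a point~$(z_0,w_0)\in\{\pm1\}^2$, independent of~$\beta$, at which~$P$ is a positive constant times~$d(\beta)^2$. On the rest of the unit torus,~$P>0$.
\item For~$\beta>0$, the curve~$\{P=0\}$ is a Harnack curve.
\end{itemize}
At~$\beta_c$, the zero~$(z_0,w_0)$ is a minimum of~$P$ on the unit torus. It is thus singular, hence a definite node. By Corollary~\ref{cor:-1}, we have~$z_0=-1$.

\begin{proof}[Proof of Theorem~\ref{thm:Ising}]
By~\eqref{equ:Fisher}, we must show that~$Z_{mn}\sim e^{mnI(P)/4}\,\mathsf{FSC}$.

Suppose first that~$\beta\ne\beta_c$. Then~$|D_\xi|\sim e^{mnI(P)/4}$ by Proposition~\ref{prop:factor} and Lemma~\ref{lemma:mod}. Since~$R_w(z)=R_w(z^{-1})$, the winding number of~$R_w$ is zero, and~$\sigma_n(R_w)\to\sgn R_w(i)$ by Lemma~\ref{lemma:phase}. So each~$D_\xi$ is nearly real or nearly imaginary, and the phase of~$(D_1D_{-1})^2$ tends to the sign of~$R_1(i)R_{-1}(i)$. By~\eqref{equ:dich},
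\begin{equation}
\label{equ:12}
\mathsf{FSC}=1\ \text{ if }\ R_1(i)R_{-1}(i)>0\,,\qquad\mathsf{FSC}=2\ \text{ if }\ R_1(i)R_{-1}(i)<0\,.
\end{equation}
Now~$R_w(i)$ is a real analytic function of~$\beta$, with square~$P(-1,w)$. Hence~$R_{-w_0}(i)$ never vanishes, and~$R_{w_0}(i)$ is a non-zero constant times~$d(\beta)$. At~$\beta=0$, the edges of non-zero weight form finite components of~$\GG$, so~$R_1=R_{-1}$. Therefore~$R_1(i)R_{-1}(i)$ has the sign of~$d(\beta)$, as required.

Suppose now that~$\beta=\beta_c$, and set~$\xi_0=w_0^m$. Lemma~\ref{lemma:mod} gives
\[
|D_{\xi_0}|\sim e^{mnI(P)/4}\left(\frac{\vartheta_{01}(\tau)}{\eta(\tau)}\right)^{1/2},\qquad
|D_{-\xi_0}|\sim e^{mnI(P)/4}\left(\frac{\vartheta_{00}(\tau)}{\eta(\tau)}\right)^{1/2}.
\]
As before,~$\sigma_n(R_{-w_0})$ is nearly real. The multiplicities of~$i$ and~$-i$ as roots of~$R_{w_0}$ add up to~$2$, and they are equal since~$R_{w_0}(z)=R_{w_0}(z^{-1})$. So~$R_{w_0}=(1+z^2)f$, where~$f$ has no zeros on~$S^1$. As~$zf(z)$ is invariant under~$z\mapsto z^{-1}$, the winding number of~$f$ is~$-1$. By~\eqref{equ:remove} and Lemma~\ref{lemma:phase},~$\sigma_n(R_{w_0})$ is nearly imaginary.

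By Proposition~\ref{prop:factor}, it follows that~$D_{-\xi_0}$ is nearly real or nearly imaginary, while the argument of~$D_{\xi_0}$ tends to~$\pi/4$ modulo~$\pi/2$. Equation~\eqref{equ:max} yields
\[
Z_{mn}\sim\frac{|D_{\xi_0}|}{\sqrt2}+\max\Big(\frac{|D_{\xi_0}|}{\sqrt2},\,|D_{-\xi_0}|\Big)\,.
\]
Since~$\vartheta_{01}(\tau)<\vartheta_{00}(\tau)$, the maximum is eventually~$|D_{-\xi_0}|$, and the theorem follows.
\end{proof}

\begin{remark}
The proof of~\eqref{equ:12} applies to any graph such that~$P$ has no zeros in the unit torus. For the isotropic triangular lattice of~\cite{Cim}, one has~$R_1(i)=-8$ and~$R_{-1}(i)=4$, which accounts for the value~$\mathsf{FSC}=2$ found there.

More generally, suppose that all the zeros of~$P$ in the unit torus are definite nodes with~$z=-1$. Since~$P(z,w)=P(z^{-1},w)$, the mixed derivative vanishes at each of them, and Lemma~\ref{lemma:mod} applies with~$\ell$ the number of nodes. Each~$R_w$ is of the form~$f$ or~$(1+z^2)f$ with~$f$ as in Lemma~\ref{lemma:phase}, so~$\sigma_n(R_w)=i^{nk_w}+o(1)$ for some integer~$k_w$. Substituting these estimates in Theorem~\ref{thm:Z} gives the conditional expansion of~\cite[Section~4.3]{Cim} for non-bipartite graphs.
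\end{remark}

\end{document}
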